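\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{itemsep=0.25em,topsep=0.5em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\mathrm{op}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sv}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\ua}{\mathfrak a}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rd}{\mathrm R}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Sh}{Sh}
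\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Ultrafilter d\'ecalage and universal cohomological descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the continuous maps of topological spaces that are of
universal cohomological descent in the sense of Deligne and
Saint-Donat. They are exactly the maps along which every finite chain
of convergent ultrafilters can be lifted. No separation, countability
or local compactness is assumed.

The result holds degree by degree. For $n\geq1$, a map lifts chains of
length $n$ if and only if all its pullbacks are of effective descent
for $(n-2)$-truncated sheaves, and if and only if the \v Cech nerves of
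all its pullbacks compute sheaf cohomology in degrees less than $n$.
These classes of maps are pairwise distinct. The first two are the
universal quotient maps of Day and Kelly and the effective descent maps
of Reiterman and Tholen.

The Beck--Chevalley condition fails in this setting, and the proof uses
in its place a topological d\'ecalage that shortens chains by one step.
As a consequence, every open surjection, every proper surjection,
separated or not, and more generally every triquotient map, is of
universal cohomological descent and of effective descent for stacks of
every finite level.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A descent theorem involves a kind of object and a class of maps along
which such objects can be glued. Most descent theorems exhibit one
useful class. The complete answer to a descent problem is the largest
class that is stable under change of base, described without reference
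to the objects being glued.

We give this answer for sheaves, higher stacks and sheaf cohomology on
topological spaces. The problem has been approached from two
directions.
\begin{enumerate}
  \item \emph{Sheaf-theoretic viewpoint.} A section, or a base change
  theorem, yields descent in all degrees at once. The conditions
  obtained in this way are sufficient, but they are not necessary.

  \item \emph{Convergence viewpoint.} Descent properties of a map are
  translated into lifting properties for convergent ultrafilters. The
  conditions obtained in this way are necessary and sufficient, but
  they have been confined to the two lowest levels.
\end{enumerate}

\paragraph{Sheaf-theoretic viewpoint.}
Let $p\colon E\to B$ be continuous. The fibre powers
$E^{[r]}=E\times_B\cdots\times_BE$, for $r\geq1$, form the \v Cech
nerve of $p$, with augmentation $a\colon E^{[\bullet]}\to B$. The map
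$p$ is of \emph{cohomological descent} if
\[
  F\longrightarrow \Rd a_*a^*F
\]
is a quasi-isomorphism for every abelian sheaf $F$ on $B$. It is of
\emph{universal} cohomological descent if the same is true of all its
pullbacks. Deligne and Saint-Donat proved that these maps define a
Grothendieck topology, and that they include the maps with local
sections and the separated proper surjections
\cite[\S5.3]{Deligne}, \cite{SaintDonat}; see also \cite{Conrad}. To
our knowledge, the covers of this topology have not been described.

There is a parallel nonabelian question. Let $\Sh_m(X)$ be the
$\infty$-category of $m$-truncated sheaves of $\infty$-groupoids on
$X$. For $m=-1,0,1$, its objects are open sets, sheaves of sets and
stacks of groupoids. Consider the comparison
\[
  k_p\colon\Sh_m(B)\longrightarrow
  \Desc_m(p)=\Tot\Sh_m(E^{[\bullet]}).
\]
We say that $p$ is of \emph{$m$-descent} if $k_p$ is fully faithful,
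and of \emph{effective $m$-descent} if it is an equivalence. Haine
\cite{Haine} proves effective $m$-descent for proper surjections of
locally compact Hausdorff spaces; He \cite{He} studies refinements in
the same setting.

Two formal mechanisms lie behind these results. A section contracts the
\v Cech nerve, and the Beck--Chevalley condition reduces descent to
comonadicity by the B\'enabou--Roubaud theorem \cite{BR}. Lucatelli
Nunes \cite{Nunes} has recently related both, in an arbitrary
$2$-category, to the absolute descent provided by d\'ecalage and its
contractions. That paper is our starting point. A general continuous
map has neither sections nor base change, but we shall see that
d\'ecalage still controls its descent theory, once it is applied to
convergence.

\paragraph{Convergence viewpoint.}
A $0$-chain in a space $X$ is a point, which is also called its limit.
An $(n+1)$-chain with limit $x$ is an ultrafilter on the set of
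$n$-chains along which the limits of those chains converge to $x$. We
call $p$ \emph{$n$-lifting} if every $n$-chain of $B$ is the image of
an $n$-chain of $E$. Up to indexing, this notion is due to Clementino
and Hofmann \cite{CH}.

The $0$-lifting maps are the surjections. The $1$-lifting maps are the
universal quotient maps, by the theorem of Day and Kelly \cite{DK}. The
$2$-lifting maps are the effective descent morphisms of the category of
spaces, by the theorem of Reiterman and Tholen \cite{RT} in the form
given in \cite{CH}. Lifting chains of all transfinite lengths
characterizes Michael's triquotient maps \cite{CH}. For finite spaces,
chains are those of the specialization preorder, and the low levels
were analysed in these terms by Janelidze and Sobral \cite{JS1,JS2}.

\subsection*{Universal descent}

Our main theorem identifies the two viewpoints at every level. For a
map $Y\to B$, write $E_Y=Y\times_BE$.

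\medskip
\noindent\textbf{Theorem A (Descent and lifting).}
\emph{Let $p\colon E\to B$ be a continuous map of topological spaces
and let $n\geq1$. The following conditions are equivalent:}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
  \item \emph{$p$ is $n$-lifting;}
  \item \emph{every pullback of $p$ is of effective $(n-2)$-descent;}
  \item \emph{every pullback of $p$ is of $(n-1)$-descent;}
  \item \emph{for every $Y\to B$ and every abelian sheaf $F$ on $Y$,
  the map $H^i(Y,F)\to H^i(E_Y^{[\bullet]},F)$ is bijective for $i<n$.}
\end{enumerate}
\emph{In \textup{(iv)}, it is enough to take constant coefficients in
one nonzero abelian group.}
\medskip

Thus stacks of groupoids descend universally exactly along the
$3$-lifting maps. The equivalence of (i) and (ii) for $n=1$ is the
Day--Kelly theorem. For $n=2$, the implication from (i) to (ii) follows
from \cite{RT} and \cite{JT}. We know of no earlier characterization at
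any level $n\geq3$. Letting $n$ vary gives the covers of the topology
of Deligne and Saint-Donat.

\medskip
\noindent\textbf{Theorem B (Universal cohomological descent).}
\emph{A continuous map is of universal cohomological descent if and
only if it is $n$-lifting for every finite $n$. In that case it is of
effective $m$-descent for every $m$.}
\medskip

In particular, universal descent for integral cohomology forces
effective descent for all nonabelian stacks of finite level. The
lifting condition can also be stated with open covers alone
(Proposition~\ref{prop:covers}), and in that form it is often easy to
verify.

\medskip
\noindent\textbf{Theorem C (Triquotient maps).}
\emph{Every triquotient map is of universal cohomological descent and
of effective $m$-descent for every $m$. This applies to all open
surjections and to all closed surjections with compact fibres. There
are maps of universal cohomological descent that are not triquotient.}
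\medskip

The first assertion extends to all levels, for spaces, Plewe's
effective descent theorem for triquotient maps \cite{Plewe}.

All these results concern descent that is stable under change of base;
we do not characterize the maps that satisfy descent only over the
given base. Some restriction such as truncation is unavoidable, since
descent for arbitrary sheaves of $\infty$-groupoids already fails for
surjections of compact Hausdorff spaces \cite{Haine}.

\subsection*{D\'ecalage and iterated boundaries}

Let $\beta B$ be the space of ultrafilters on the set $B$, and let
\[
  R=\{(b,\mu)\in B\times\beta B:\mu\text{ converges to }b\}.
\]
This is Barr's convergence relation \cite{Barr}, regarded as a space.
If $B$ is finite, the nerve of the preorder $R$ is the one-sided
d\'ecalage of the nerve of $B$. We extend this construction to a
functor $\Dec\colon\Top/B\to\Top/R$. It preserves \v Cech nerves, and
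it takes $n$-lifting maps to $(n-1)$-lifting maps.

This makes an induction possible. A descent datum $P$ for $p$ has a
fibre at each point of $B$. These fibres define a sheaf $Q$ of
discontinuous sections on $B$, as in Godement's resolution
\cite{Godement}. The difficulty is to construct a morphism
$P\to k_p(Q)$ before knowing that $P$ descends. We construct its
adjoint over $\Dec(E)$, where descent of morphisms is available by
induction. The resulting morphism is one level more truncated than $P$
itself, and a second use of the induction hypothesis shows that $P$
descends.

On stalks, the adjoint morphism sends the fibre at $b$ to an
ultraproduct of nearby fibres. Such maps are the structure maps in the
description of sheaves of sets by ultraconvergence due to Lurie
\cite{Ultra} and Saadia \cite{Saadia}; the latter also gives a
sufficient condition for effective descent of virtual ultracategories.
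Ultraproducts were used to detect universal descent for schemes by
Bhatt and Mathew \cite{BM}.

For the converse, a chain of length $n$ determines a space over $B$
with $n+1$ strata, each lying in the closure of the preceding one. This
incidence of strata is detected by a cohomology class of degree $n$. If
the chain does not lift, the incidence disappears after pulling back to
$E$, and the class obstructs descent.

\subsection*{Organization}

Section~\ref{sec:descent} collects the formal properties of descent
that we need. Section~\ref{sec:chains} studies chains and their lifts.
Section~\ref{sec:decalage} constructs the d\'ecalage and proves that
lifting implies descent. Section~\ref{sec:boundaries} proves the
converse and completes Theorems~A and~B. Section~\ref{sec:triquotient}
proves Theorem~C and separates the levels. Section~\ref{sec:BR} returns
to \'etale descent and the B\'enabou--Roubaud theorem.

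\section{Descent as a limit over a sieve}
\label{sec:descent}

This section fixes the language and records standard formal arguments
in the form in which they will be used.

\subsection{Conventions}

A \emph{space} is an arbitrary topological space, and maps of spaces
are continuous. Compact spaces need not be Hausdorff. Limits over large
categories are taken in a larger universe.

We write $\Sh(X)$ for the $\infty$-topos of sheaves of
$\infty$-groupoids on $X$, and $\Sh_m(X)$, for $m\geq-2$, for its
subcategory of $m$-truncated objects. A morphism is $(-2)$-truncated if
it is an equivalence, and $(m+1)$-truncated if its diagonal is
$m$-truncated. An object is \emph{truncated} if it is $m$-truncated for
some $m$. When the map is clear, we denote the inverse image of a sheaf
by the same letter. We use the following facts from \cite{HTT}; the
first three are also recalled in \cite{Haine}.
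\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
  \item\label{S:stalks} A morphism of truncated sheaves on a space is
  an equivalence if it is so on all stalks. Hence $m$-truncatedness of
  such a morphism can also be tested on stalks.
  \item\label{S:tot} Totalizations of cosimplicial $m$-truncated
  objects are finite limits, of a shape depending only on $m$. In
  particular, for $m$-truncated $\infty$-groupoids they commute with
  filtered colimits.
  \item\label{S:limits} A limit of $\infty$-toposes along inverse image
  functors, formed in $\infty$-categories, is an $\infty$-topos. Its
  colimits and finite limits are computed componentwise
  \cite[Proposition~6.3.2.3]{HTT}.
  \item\label{S:slices} For an $\infty$-topos $\mathcal X$, the functor
  sending $Q$ to the $\infty$-category $(\mathcal X_{/Q})_{\leq m}$ of
  $m$-truncated morphisms with target $Q$ takes colimits to limits
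  \cite[Theorem~6.1.3.9 and Proposition~6.2.3.17]{HTT}.
\end{enumerate}

For a simplicial space $X_\bullet$, consider the category of pairs
$(r,V)$, with $V\subseteq X_r$ open, whose morphisms are the simplicial
operators carrying one open set into the other. A \emph{sheaf on
$X_\bullet$} is a presheaf on this category that restricts to a sheaf
$P_r$ on each $X_r$. It is \emph{cartesian} if $g^*P_r\to P_s$ is an
equivalence for every simplicial operator $g\colon X_s\to X_r$.
Sheafification, and inverse and direct image along a map of simplicial
spaces, are computed degreewise.

\subsection{\v Cech nerves and descent data}

Let $p\colon E\to B$ be a map. Its pullback along $Y\to B$ is denoted
by $p_Y\colon E_Y\to Y$. The $\infty$-category of \emph{descent data}
is
\[
  \Desc(p)=\Tot\Sh(E^{[\bullet]}),
\]
that is, the full subcategory of cartesian sheaves on $E^{[\bullet]}$.
By \ref{S:limits}, it is an $\infty$-topos, and the comparison
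$k_p\colon\Sh(B)\to\Desc(p)$ preserves colimits and finite limits. An
object or morphism of $\Desc(p)$ is $m$-truncated exactly when its
component on $E$ is. We write $\Desc_m(p)$ for the subcategory of
$m$-truncated objects.

\begin{definition}[Descent at level $m$]
The map $p$ is of \emph{$m$-descent} if
$k_p\colon\Sh_m(B)\to\Desc_m(p)$ is fully faithful, and of
\emph{effective $m$-descent} if this functor is an equivalence. We add
the word \emph{universal} when the property holds for every $p_Y$.
\end{definition}

Every map is of universal effective $(-2)$-descent. Let
$\Sv_p\subseteq\Top/B$ be the sieve generated by $p$: the full
subcategory of spaces that admit a map to $E$ over $B$.

\begin{lemma}[\v Cech nerves and sieves]
\label{lem:sieve}
For every functor $H$ from $\Sv_p^{\op}$ to an $\infty$-category with
limits, the map $\lim H\to\Tot H(E^{[\bullet]})$ is an equivalence.
\end{lemma}

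\begin{proof}
For $Y\in\Sv_p$, the simplicial set of maps $Y\to E^{[\bullet]}$ over
$B$ is the \v Cech nerve of a nonempty set over a point. Inserting a
chosen element in the first coordinate contracts it, as in
\cite[\S6.3]{Nunes}. By \cite[Theorem~4.1.3.1]{HTT}, the \v Cech nerve
is therefore cofinal in $\Sv_p$.
\end{proof}

Consequently, a descent datum $P$ is the same as a family of sheaves
$P_Y\in\Sh(Y)$, for $Y\in\Sv_p$, coherently compatible with inverse
images. It has an associated presheaf of sections on $\Sv_p$,
\begin{equation}
  P(Y)=\Gamma(Y,P_Y).
  \label{eq:sections}
\end{equation}

\subsection{Refinements and slices}

The next argument goes back to Giraud \cite{Giraud}.

\begin{lemma}[Restriction to a refinement]
\label{lem:refinement}
Suppose that $q\colon W\to B$ factors through $p\colon E\to B$ and is
of universal $m$-descent. Then restriction
$\Desc_m(p)\to\Desc_m(q)$ is fully faithful.
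\end{lemma}

\begin{proof}
For $P,P'\in\Desc_m(p)$, define a presheaf on $\Sv_p$ by
$H(Y)=\Map(P_Y,P'_Y)$. The two mapping spaces to be compared are the
limits of $H$ over $\Sv_p$ and over $\Sv_q\subseteq\Sv_p$. For
$Y\in\Sv_p$, the category of objects of $\Sv_q$ over $Y$ is
$\Sv_{q_Y}$. Since $q_Y$ is of $m$-descent, $H(Y)$ is the limit of $H$
over this category. Thus $H$ is the right Kan extension of its
restriction to $\Sv_q$, and the two limits agree.
\end{proof}

\begin{lemma}[Descent of truncated morphisms]
\label{lem:slices}
Let $p$ be of universal effective $m$-descent, with $m\geq-2$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em]
  \item For every $Q\in\Sh(B)$, the functor $k_p$ induces an
  equivalence
  \[
    (\Sh(B)_{/Q})_{\leq m}\simeq(\Desc(p)_{/k_p(Q)})_{\leq m}.
  \]
  \item If $p$ is surjective, then it is of universal $(m+1)$-descent.
\end{enumerate}
\end{lemma}

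\begin{proof}
When $Q$ is represented by an open set $U$, assertion (a) says that
$p_U$ is of effective $m$-descent. By \ref{S:slices}, both sides take
colimits in $Q$ to limits. Every sheaf is a colimit of representables,
so (a) follows.

For (b), let $F,F'\in\Sh_{m+1}(B)$. The graph of a morphism $F\to F'$
is a pullback of the diagonal of $F'$, and so is $m$-truncated. Hence
$\Map(F,F')$ is the $\infty$-groupoid of $m$-truncated morphisms
$T\to F\times F'$ whose first component $T\to F$ is an equivalence. The
same description holds in $\Desc(p)$. Since $p$ is surjective,
\ref{S:stalks} shows that $T\to F$ is an equivalence exactly when its
image under $k_p$ is. By (a), with $Q=F\times F'$, the functor $k_p$ is
therefore fully faithful on $\Sh_{m+1}(B)$. The same reasoning applies
to every pullback of $p$.
\end{proof}

\subsection{Cohomological descent}

We form limits of complexes in the derived $\infty$-category. Write
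$D^{\geq n}$ for the complexes with no cohomology below degree $n$;
this subcategory is closed under limits. For an abelian sheaf $F$ on
$B$, the cohomology $H^i(E^{[\bullet]},F)$ of the simplicial space is
the cohomology of
$\RG(B,\Rd a_*a^*F)\simeq\Tot\RG(E^{[\bullet]},F)$. Put
\begin{equation}
  C(p,F)=\fib\bigl(\RG(B,F)\longrightarrow
  \Tot\RG(E^{[\bullet]},F)\bigr).
  \label{eq:defect}
\end{equation}

\begin{lemma}[Cohomology in a range]
\label{lem:range}
Let $n\geq1$ and let $F$ be an abelian sheaf on $B$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em]
  \item If $p$ is of $(n-1)$-descent, then
  $H^i(B,F)\to H^i(E^{[\bullet]},F)$ is bijective for $i<n$.
  \item Suppose that $H^i(U,F)\to H^i(E_U^{[\bullet]},F)$ is bijective
  for all $i<n$ and all open $U\subseteq B$. Then the cone of
  $F\to\Rd a_*a^*F$ lies in $D^{\geq n}$, and
  $C(p,F)\in D^{\geq n+1}$.
\end{enumerate}
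\end{lemma}

\begin{proof}
For $0\leq i<n$, the Eilenberg--Mac Lane sheaf $K(F,i)$ is
$(n-1)$-truncated. Its sections over $Y\to B$ form the
$\infty$-groupoid $\Omega^\infty(\RG(Y,F)[i])$, and $\Omega^\infty$
preserves limits. The map in (a) is thus the map on $\pi_0$ induced by
$k_p$ on morphisms from the terminal sheaf to $K(F,i)$.

The sheaf $\Rd^ia_*a^*F$ is associated with the presheaf
$U\mapsto H^i(E_U^{[\bullet]},F)$. Under the hypothesis of (b), it is
$F$ for $i=0$ and vanishes for $0<i<n$. This proves the assertion about
the cone. Applying $\RG(B,-)[-1]$ to the cone gives $C(p,F)$.
\end{proof}

\section{Chains of convergent ultrafilters}
\label{sec:chains}

We now turn to the topological side of Theorem~A. The chains below are
the finite stages of those in \cite{CH}. We prove the few properties
that we use.

\subsection{Chains and their lifts}

\begin{definition}[Chains]
For a space $X$, define sets $\Ch_n(X)$ and functions
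$\ell\colon\Ch_n(X)\to X$ recursively. Let $\Ch_0(X)=X$, with $\ell$
the identity, and let
\[
  \Ch_{n+1}(X)=\{(x,\ua):\ua\text{ is an ultrafilter on }\Ch_n(X)
  \text{ and }\ell_*\ua\text{ converges to }x\},
\]
with $\ell(x,\ua)=x$. We call $\ell(c)$ the \emph{limit} of $c$. A map
$f$ acts by $\Ch_{n+1}(f)(x,\ua)=(f(x),\Ch_n(f)_*\ua)$. It is
\emph{$n$-lifting} if $\Ch_n(f)$ is surjective.
\end{definition}

Fix $p\colon E\to B$. For $c\in\Ch_n(B)$ and an open set
$V\subseteq E$, put
\[
  L_p(c)=\{\ell(\tilde c):\Ch_n(p)(\tilde c)=c\},
  \qquad
  \Lambda_n(V)=\{c\in\Ch_n(B):L_p(c)\cap V\neq\varnothing\}.
\]
Thus $L_p(c)$ is the set of limits of lifts of $c$. The operation
$\Lambda_n$ preserves unions, and $\Lambda_0(V)=p(V)$.

\begin{lemma}[Limits of lifts]
\label{lem:lifts}
Let $(b,\ua)\in\Ch_{n+1}(B)$ and $e\in p^{-1}(b)$. Then
$e\in L_p(b,\ua)$ if and only if $\Lambda_n(V)\in\ua$ for every open
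neighbourhood $V$ of $e$.
\end{lemma}

\begin{proof}
The set $\Lambda_n(V)$ is the image of $\ell^{-1}(V)$ under
$\Ch_n(p)$, which proves necessity. Conversely, under the stated
condition the sets $\ell^{-1}(V)\cap\Ch_n(p)^{-1}(S)$, for $V\ni e$
open and $S\in\ua$, are nonempty and closed under finite intersections.
If $\tilde\ua$ is an ultrafilter containing them, then
$(e,\tilde\ua)$ lifts $(b,\ua)$.
\end{proof}

\begin{lemma}[Stability]
\label{lem:stability}
An $(n+1)$-lifting map is $n$-lifting. A pullback of an $n$-lifting map
is $n$-lifting.
\end{lemma}

\begin{proof}
Let $\delta_c$ be the principal ultrafilter at $c\in\Ch_n(B)$. If
$(\ell(c),\delta_c)$ lifts, then $\Lambda_n(E)\in\delta_c$, so $c$
lifts.

For $f\colon Y\to B$ and $c\in\Ch_n(Y)$, we prove by induction that
\[
  L_{p_Y}(c)=\{\ell(c)\}\times L_p(\Ch_n(f)(c)).
\]
This is clear for $n=0$. Let $c=(y,\ua)\in\Ch_{n+1}(Y)$ and
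$p(e)=f(y)$. By Lemma~\ref{lem:lifts} and the induction hypothesis,
$(y,e)\in L_{p_Y}(c)$ means the following: for all open $U\ni y$ and
$V\ni e$, and for $\ua$-almost all $c'$, we have $\ell(c')\in U$ and
$\Ch_n(f)(c')\in\Lambda_n(V)$. The first requirement always holds. The
second says that $e\in L_p(\Ch_{n+1}(f)(c))$.
\end{proof}

\subsection{A criterion by open covers}

For an open set $V\subseteq E$, let $p^{(n)}(V)$ be the set of points
$b\in B$ such that every $n$-chain with limit $b$ belongs to
$\Lambda_n(V)$. Then $p^{(0)}(V)=p(V)$, and $p$ is $n$-lifting exactly
when $p^{(n)}(E)=B$. These sets are obtained by iterating the
Day--Kelly condition.

\begin{proposition}[Lifting through open covers]
\label{prop:covers}
A point $b$ lies in $p^{(n+1)}(V)$ if and only if every family of open
subsets of $E$ covering $V\cap p^{-1}(b)$ has a finite subfamily whose
union $V'$ is such that $p^{(n)}(V')$ is a neighbourhood of $b$.
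\end{proposition}

\begin{proof}
Suppose that a covering family $(V_i)$ has no such subfamily. The sets
$\ell^{-1}(U)\setminus\Lambda_n(V')$, for $U\ni b$ open and $V'$ a
finite union of the $V_i$, are then nonempty and form a filter base on
$\Ch_n(B)$. Let $\ua$ be an ultrafilter containing them. Then $(b,\ua)$
is a chain and no $\Lambda_n(V_i)$ belongs to $\ua$. By
Lemma~\ref{lem:lifts}, no lift of $(b,\ua)$ has its limit in $V$.

Conversely, suppose that a chain $(b,\ua)$ has no lift with limit in
$V$. Every $e\in V\cap p^{-1}(b)$ has an open neighbourhood $V_e$ with
$\Lambda_n(V_e)\notin\ua$. Hence $\Lambda_n(V')\notin\ua$ for every
finite union $V'$ of these. If $p^{(n)}(V')$ contained an open set
$U\ni b$, then $\Lambda_n(V')$ would contain $\ell^{-1}(U)\in\ua$,
which is impossible.
\end{proof}

By induction, the criterion also shows that, for $U\subseteq B$ open,
the set $p^{(n)}(V)\cap U$ depends only on the restricted map
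$V\cap p^{-1}(U)\to U$.

\section{The ultrafilter d\'ecalage and effective descent}
\label{sec:decalage}

This section proves that lifting implies descent. D\'ecalage lowers the
length of chains by one, and it reduces descent of objects along $p$ to
descent of morphisms along $\Dec(p)$.

\subsection{The d\'ecalage of a space over the base}

Fix a space $B$. Let $\beta B$ be the Stone space of ultrafilters on
its underlying set. Its clopen subsets are the sets
$\beta S=\{\mu:S\in\mu\}$, for $S\subseteq B$, and the principal
ultrafilters $\delta_b$ are isolated points.

\begin{definition}[Ultrafilter d\'ecalage]
The \emph{d\'ecalage} of $f\colon Y\to B$ is the subspace
\[
  \Dec(Y)=\{(y,\mu): f(V)\in\mu\text{ for every open }V\ni y\}
  \subseteq Y\times\beta B.
\]
We put $R=\Dec(B)$. The first projections are denoted by
$\varepsilon\colon\Dec(Y)\to Y$ and $\pi\colon R\to B$.
\end{definition}

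Thus $(b,\mu)\in R$ exactly when $\mu$ converges to $b$. The subspace
$\Dec(Y)$ is closed, since its complement is the union of the sets
$V\times\beta(B\setminus f(V))$. It is contained in
$Y\times\beta f(Y)$, and it contains $(y,\delta_{f(y)})$ for every $y$.
For $V\subseteq Y$ open, $\Dec(V)=\varepsilon^{-1}(V)$. A map $g$ over
$B$ acts by $(y,\mu)\mapsto(g(y),\mu)$, so we have a functor
\[
  \Dec\colon\Top/B\longrightarrow\Top/R
\]
and natural inclusions $\Dec(Y)\subseteq Y\times_BR$.

\begin{proposition}[D\'ecalage shortens chains]
\label{prop:decalage}
Let $p\colon E\to B$ be a map.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em]
  \item The simplicial space $\Dec(E^{[\bullet]})$ is the \v Cech nerve
  of $\Dec(p)\colon\Dec(E)\to R$.
  \item If $p$ is $(n+1)$-lifting, then $\Dec(p)$ is $n$-lifting.
\end{enumerate}
\end{proposition}

\begin{proof}
The image in $B$ of a basic open set $V_1\times_B\cdots\times_BV_r$ of
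$E^{[r]}$ is $p(V_1)\cap\cdots\cap p(V_r)$. Hence
$(e_1,\ldots,e_r,\mu)$ lies in $\Dec(E^{[r]})$ exactly when each
$(e_i,\mu)$ lies in $\Dec(E)$. Both $\Dec(E^{[r]})$ and the $r$-th
fibre power of $\Dec(E)$ over $R$ have the topology induced from
$E^r\times\beta B$. This proves (a).

For (b), write $(b_c,\mu_c)$ for the limit of a chain $c$ of $R$.
Define $\sigma_n\colon\Ch_n(R)\to\Ch_{n+1}(B)$ by
\[
  \sigma_0(b,\mu)=(b,\mu),
  \qquad
  \sigma_{n+1}((b,\mu),\ua)=(b,(\sigma_n)_*\ua).
\]
The limit of $\sigma_n(c)$ is $b_c$, so continuity of $\pi$ shows that
the second formula defines a chain. It suffices to prove that
\begin{equation}
  e\in L_p(\sigma_n(c))
  \quad\Longrightarrow\quad
  (e,\mu_c)\in L_{\Dec(p)}(c)\subseteq\Dec(E).
  \label{eq:shift}
\end{equation}
For $n=0$, this is Lemma~\ref{lem:lifts}.

Assume \eqref{eq:shift} for $n$. Let $c=((b,\mu),\ua)\in\Ch_{n+1}(R)$,
let $e\in L_p(\sigma_{n+1}(c))$, and let $V\ni e$ be open. By
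Lemma~\ref{lem:lifts}, for $\ua$-almost all $c'$ there is a point
$e_{c'}\in V\cap L_p(\sigma_n(c'))$. For these $c'$, the induction
hypothesis gives
\[
  (e_{c'},\mu_{c'})\in L_{\Dec(p)}(c'),
\]
and in particular $\mu_{c'}\in\beta p(V)$. The points $\mu_{c'}$
converge to $\mu$ along $\ua$, and $\beta p(V)$ is closed, so
$p(V)\in\mu$. As $V$ was arbitrary, $(e,\mu)\in\Dec(E)$.

Moreover, for every $S\in\mu$, the point $(e_{c'},\mu_{c'})$ lies in
$V\times\beta S$ for $\ua$-almost all $c'$. The sets $V\times\beta S$
give a neighbourhood base of $(e,\mu)$. Lemma~\ref{lem:lifts}, applied
to $\Dec(p)$, now shows that $(e,\mu)\in L_{\Dec(p)}(c)$.
\end{proof}

Although $p$ need not satisfy base change, $\pi$ always does. This is a
case of the proper base change theorem. We include the short proof
because the base is arbitrary.

\begin{lemma}[Base change for the convergence relation]
\label{lem:basechange}
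Let $F$ be a truncated sheaf on $R$, let $f\colon Y\to B$ be a map, and
let $\pi_Y\colon Y\times_BR\to Y$ be the projection. Then
$f^*\pi_*F\to(\pi_Y)_*F$ is an equivalence.
\end{lemma}

\begin{proof}
Regard $Z=Y\times_BR$ as a closed subspace of $Y\times\beta B$, and let
$Z_y\subseteq\beta B$ be its fibre at $y$. For clopen
$C\subseteq\beta B$, consider the restriction map
\[
  \colim_{V\ni y}\Gamma(Z\cap(V\times C),F)
  \longrightarrow\Gamma(Z_y\cap C,F).
\]
As functors of $C$, both sides take finite disjoint unions to products.
They therefore define truncated sheaves on the Stone space $\beta B$.
At $\mu\in Z_y$, both stalks are $F_{(y,\mu)}$. At any other point both
are terminal, because $Z$ is closed. By \ref{S:stalks}, the map is an
equivalence.

Taking $C=\beta B$ identifies the stalk of $(\pi_Y)_*F$ at $y$ with
$\Gamma(\pi^{-1}(f(y)),F)$. The case $Y=B$ gives the same description
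of the stalk of $f^*\pi_*F$. Apply \ref{S:stalks} once more.
\end{proof}

\subsection{From descent data to discontinuous sections}

Let $p$ be surjective and let $P\in\Desc_m(p)$. Every point $b$ of $B$,
viewed as a one-point space over $B$, belongs to $\Sv_p$. The presheaf
\eqref{eq:sections} thus provides $m$-truncated $\infty$-groupoids
$P(b)$.

For $f\colon Y\to B$ in $\Sv_p$, put
\[
  P^\flat(Y)=\lim_{Z\in\Sv_f^{\op}}P(Z)\simeq\Tot P(Y^{[\bullet]}).
\]
This is the $\infty$-groupoid of sections over $Y$ that are coherently
constant along the fibres of $f$. Write $h_Y$ for the presheaf on
$\Sv_p$ represented by $Y$, and regard the sieve $\Sv_f$ as a subobject
of the terminal presheaf. There are maps of presheaves of sets
\[
  h_Y\longrightarrow\Sv_f\longleftarrow\coprod_{b\in f(Y)}h_b,
\]
strictly natural in $Y$. Applying $\Map(-,P)$ gives natural maps
\begin{equation}
  P(Y)\xleftarrow{\ \alpha\ }P^\flat(Y)
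  \xrightarrow{\ \gamma\ }\prod_{b\in f(Y)}P(b).
  \label{eq:span}
\end{equation}
If $Y$ is a point, then $h_Y=\Sv_f$, and both $\alpha$ and $\gamma$ are
equivalences.

\begin{lemma}[Germs are constant along fibres]
\label{lem:germs}
For $Y\in\Sv_p$ and $y\in Y$, all four maps in the square
\[
\begin{tikzcd}[column sep=4em,row sep=2.6em]
  \colim_{V\ni y}P^\flat(V) \ar[r] \ar[d,"\alpha"']
  & P^\flat(\{y\}) \ar[d,"\alpha"] \\
  \colim_{V\ni y}P(V) \ar[r] & P(\{y\})
\end{tikzcd}
\]
are equivalences. Hence $\alpha$ exhibits $P_Y$ as the sheaf associated
with the presheaf $V\mapsto P^\flat(V)$ on $Y$.
\end{lemma}

\begin{proof}
The right map was treated above. The bottom map is an equivalence
because $P_{\{y\}}$ is the inverse image of $P_Y$. For each $r$, the
sets $V^{[r]}$ form a neighbourhood base of $(y,\ldots,y)$ in
$Y^{[r]}$. The same reason therefore makes
\[
  \colim_{V\ni y}P(V^{[r]})\longrightarrow P(\{y\}^{[r]})
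\]
an equivalence. Totalizing and using \ref{S:tot}, we find that the top
map is an equivalence, and hence so is the left one. The last assertion
follows from \ref{S:stalks}.
\end{proof}

\begin{proposition}[The Godement comparison]
\label{prop:godement}
Let $m\geq-1$. Suppose that $p\colon E\to B$ is surjective and that
$\Dec(p)$ is of universal $m$-descent. For every $P\in\Desc_m(p)$,
there are a sheaf $Q\in\Sh_m(B)$ and an $(m-1)$-truncated morphism
\[
  \varphi\colon P\longrightarrow k_p(Q)
\]
in $\Desc(p)$.
\end{proposition}

\begin{proof}
Regard the family $(P(b))_{b\in B}$ as a sheaf on the discrete set $B$,
and let $\G$ be its direct image on $\beta B$. It is $m$-truncated, and
\[
  \G(\beta S)=\prod_{b\in S}P(b),
  \qquad
  \G_{\delta_b}=P(b).
\]
Let $\G_R$ be its inverse image on $R$, and put $Q=\pi_*\G_R$.

\emph{Step 1: a morphism over the d\'ecalage.}
For $f\colon Y\to B$ in $\Sv_p$, the second projection is a natural map
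$\Dec(Y)\to\beta f(Y)$. Together with \eqref{eq:span}, it gives a map
\begin{equation}
  P^\flat(Y)\xrightarrow{\ \gamma\ }\G(\beta f(Y))
  \longrightarrow\Gamma(\Dec(Y),\G),
  \label{eq:flat-to-G}
\end{equation}
natural in $Y$. If $Y=\{y\}$, then $\Dec(Y)=\{(y,\delta_{f(y)})\}$ and
\eqref{eq:flat-to-G} is an equivalence.

Let $Y$ range over the open subsets $V$ of the spaces $E^{[r]}$. Since
$\Dec(V)=\varepsilon^{-1}(V)$, we obtain a morphism of presheaves
$P^\flat\to\varepsilon_*\G$ on the simplicial space $E^{[\bullet]}$.
Its target is a sheaf. By Lemma~\ref{lem:germs}, it factors through
$\alpha$ as a morphism $P\to\varepsilon_*\G$. Let
\[
  \theta\colon\varepsilon^*P\longrightarrow\G
\]
be the adjoint morphism of sheaves on $\Dec(E^{[\bullet]})$. Both
sheaves are cartesian. By Proposition~\ref{prop:decalage}(a), $\theta$
is a morphism of $\Desc_m(\Dec(p))$.

Let $e\in E$ and $b=p(e)$. The stalk of $\theta$ at $(e,\delta_b)$ is a
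map from the stalk of $P_E$ at $e$ to $\G_{\delta_b}$. By naturality of
\eqref{eq:flat-to-G}, its composite with the stalk of $\alpha$ is
\[
  \colim_{V\ni e}P^\flat(V)\longrightarrow P^\flat(\{e\})
  \longrightarrow\Gamma(\Dec(\{e\}),\G).
\]
Both of these arrows are equivalences, as is the stalk of $\alpha$.
Thus \emph{the stalk of $\theta$ at $(e,\delta_b)$ is an equivalence}.

\emph{Step 2: extension and direct image.}
The map $\Dec(p)$ factors through $p_R\colon E\times_BR\to R$, whose
\v Cech nerve is $E^{[\bullet]}\times_BR$. Let
$\pi_\bullet\colon E^{[\bullet]}\times_BR\to E^{[\bullet]}$ be the
projection. The objects $\pi_\bullet^*P$ and $k_{p_R}(\G_R)$ of
$\Desc_m(p_R)$ restrict to the source and target of $\theta$. Since
$\Dec(p)$ is of universal $m$-descent, Lemma~\ref{lem:refinement}
extends $\theta$ to a morphism
\[
  \bar\theta\colon\pi_\bullet^*P\longrightarrow k_{p_R}(\G_R).
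\]
Define $\varphi$ to be its adjoint,
\[
  \varphi\colon P\longrightarrow(\pi_\bullet)_*k_{p_R}(\G_R)
  \simeq k_p(\pi_*\G_R)=k_p(Q).
\]
The equivalence here is the inverse of the base change morphism, which
is invertible in each degree by Lemma~\ref{lem:basechange}.

\emph{Step 3: truncation.}
By adjunction, $\bar\theta$ factors through $\pi_\bullet^*\varphi$.
Take stalks at the point $(e,\delta_b)\in\Dec(E)\subseteq E\times_BR$.
By Step~1, the stalk $\varphi_e$ has a retraction.

A map of $m$-truncated $\infty$-groupoids that has a retraction is
$(m-1)$-truncated. Indeed, for $m=-1$ it is an equivalence, and for
$m=0$ it is an injection of sets. For $m\geq1$, it is injective on
$\pi_m$ at every base point, and the long exact sequence shows that its
fibres have no homotopy in degrees $\geq m$. By \ref{S:stalks},
$\varphi$ is $(m-1)$-truncated.
\end{proof}

\subsection{Lifting implies effective descent}

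\begin{theorem}[Descent along lifting maps]
\label{thm:sufficiency}
For every $n\geq0$, an $n$-lifting map is of universal effective
$(n-2)$-descent and of universal $(n-1)$-descent.
\end{theorem}

\begin{proof}
An $n$-lifting map is surjective by Lemma~\ref{lem:stability}. For each
$n$, the second assertion therefore follows from the first by
Lemma~\ref{lem:slices}(b). We prove the first by induction on $n$, for
all maps of spaces simultaneously. It is trivial for $n=0$.

Let $n\geq1$, let $p\colon E\to B$ be $n$-lifting, and put $m=n-2$.
Both $p$ and $\Dec(p)$ are $(n-1)$-lifting, by
Lemma~\ref{lem:stability} and Proposition~\ref{prop:decalage}(b). By
induction, both are of universal effective $(m-1)$-descent and of
universal $m$-descent. In particular, $k_p$ is fully faithful on
$\Sh_m(B)$.

Let $P\in\Desc_m(p)$. Proposition~\ref{prop:godement} provides an
$(m-1)$-truncated morphism $P\to k_p(Q)$ with $Q\in\Sh_m(B)$. By
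Lemma~\ref{lem:slices}(a), applied at level $m-1$, this morphism is the
image under $k_p$ of an $(m-1)$-truncated morphism $F\to Q$. Then $F$
is $m$-truncated and $P\simeq k_p(F)$. Thus $p$ is of effective
$m$-descent. Its pullbacks are again $n$-lifting, so the same holds for
them.
\end{proof}

\section{Iterated boundaries and cohomological descent}
\label{sec:boundaries}

We now recover lifting from the weakest of the descent conditions,
namely descent for cohomology with constant coefficients. The two are
linked by a condition on stratified spaces.

\subsection{Stratifications and their cohomology}

\begin{definition}[Iterated boundary]
An \emph{$n$-stratification} of a space $Y$ is a partition into
subsets $Y_0,\ldots,Y_n$, possibly empty, such that each
$Y_{\leq k}=Y_0\cup\cdots\cup Y_k$ is open. Its \emph{iterated
boundaries} are
\[
  \partial_0Y=Y_0,
  \qquad
  \partial_{k+1}Y=\overline{\partial_kY}\cap Y_{k+1}.
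\]
\end{definition}

A space $Y'$ over $Y$ is stratified by the inverse images of the $Y_k$.
By continuity, $\partial_kY'$ maps into $\partial_kY$.

For $S\subseteq\{0,\ldots,n\}$, let $Y_S$ be the subspace
$\bigcup_{k\in S}Y_k$. Fix a nonzero abelian group $A$, and let
$\Phi(Y)$ be the total fibre of the cube $S\mapsto\RG(Y_S,A)$:
\[
  \Phi(Y)=\fib\Bigl(\RG(Y,A)\longrightarrow
  \lim_{S\subsetneq\{0,\ldots,n\}}\RG(Y_S,A)\Bigr).
\]
The following computation iterates the usual gluing of sheaves along an
open set and its complement.

\begin{lemma}[Cohomology detects the last boundary]
\label{lem:cube}
If $\partial_nY=\varnothing$, then $\Phi(Y)\simeq0$. If
$\partial_nY\neq\varnothing$, then $H^n\Phi(Y)\neq0$.
\end{lemma}

\begin{proof}
For $0\leq k\leq n$, let $\K_k$ be the complex of sheaves on
$Y_{\leq k}$ given by the total fibre of the cube
\[
  S\longmapsto\Rd(\iota_S)_*A
  \qquad(S\subseteq\{0,\ldots,k\}),
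\]
where $\iota_S\colon Y_S\to Y_{\leq k}$ is the inclusion. Then
$\Phi(Y)\simeq\RG(Y,\K_n)$. Let $i_k\colon Y_k\to Y_{\leq k}$ and
$u_k\colon Y_{k-1}\to Y_{\leq k}$ be the inclusions; the first is
closed. Define complexes $M_k\in D^{\geq0}$ on $Y_k$ by
\[
  M_0=A,
  \qquad
  M_k=i_k^*\,\Rd(u_k)_*M_{k-1}.
\]
We claim that
\begin{equation}
  \K_k\simeq(i_k)_*M_k[-k].
  \label{eq:cube}
\end{equation}

This is clear for $k=0$. For $k\geq1$, the complex $\K_k$ is the fibre
of the map between the total fibres of two cubes induced by
\[
  \Rd(\iota_{S\cup\{k\}})_*A\longrightarrow\Rd(\iota_S)_*A
  \qquad(S\subseteq\{0,\ldots,k-1\}).
\]
These maps are equivalences on the open subspace
$j\colon Y_{\leq k-1}\to Y_{\leq k}$, so $\K_k$ is supported on $Y_k$.
For any inclusion $\iota$ of a subspace, $\iota^*\Rd\iota_*A\simeq A$,
as one sees on stalks. The source cube therefore restricts on $Y_k$ to
the constant cube $A$, whose total fibre vanishes because $k\geq1$. The
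total fibre of the target cube is $\Rd j_*\K_{k-1}$. Hence
$i_k^*\K_k\simeq i_k^*\Rd j_*\K_{k-1}[-1]$, and \eqref{eq:cube} follows
by induction.

We conclude that $\Phi(Y)\simeq\RG(Y_n,M_n)[-n]$. By induction on $k$,
the stalks of $M_k$ vanish outside $\partial_kY$. This proves the first
assertion.

A nonzero element of $A$ is a global section $s_0$ of $M_0$. It induces
successively global sections $s_k$ of
$\mathcal H^0M_k=i_k^*(u_k)_*\mathcal H^0M_{k-1}$. The germ of $s_k$ at
$y\in Y_k$ is zero exactly when $s_{k-1}$ vanishes on $U\cap Y_{k-1}$
for some open $U\ni y$. By induction, the support of $s_k$ is therefore
$\partial_kY$. If $\partial_nY\neq\varnothing$, then $s_n$ is a nonzero
element of $\Gamma(Y_n,\mathcal H^0M_n)=H^n\Phi(Y)$.
\end{proof}

\begin{proposition}[Descent lifts boundaries]
\label{prop:obstruction}
Let $n\geq1$. Suppose that $H^i(Y,A)\to H^i(E_Y^{[\bullet]},A)$ is
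bijective for every $Y\to B$ and every $i<n$. Then, for every
$n$-stratified space $Y$ over $B$,
\begin{equation}
  \partial_nY\neq\varnothing
  \quad\Longrightarrow\quad
  \partial_nE_Y\neq\varnothing.
  \label{eq:boundary-lifting}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\partial_nE_Y=\varnothing$. Each $E_Y^{[r]}$, for
$r\geq1$, maps to $E_Y$ over $Y$, so its last boundary is also empty.
By Lemma~\ref{lem:cube}, $\Phi(E_Y^{[r]})\simeq0$. Consequently,
\[
  \Phi(Y)\simeq
  \fib\bigl(\Phi(Y)\longrightarrow\Tot\Phi(E_Y^{[\bullet]})\bigr).
\]
Since limits commute, the right side is the total fibre of the cube
$S\mapsto C(p_{Y_S},A)$ of complexes \eqref{eq:defect}. The hypothesis
applies to all open subspaces of $Y_S$, so every vertex of this cube
lies in $D^{\geq n+1}$ by Lemma~\ref{lem:range}(b). Thus
$H^n\Phi(Y)=0$, and Lemma~\ref{lem:cube} gives
$\partial_nY=\varnothing$.
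\end{proof}

\subsection{The stratified space of a chain}

\begin{proposition}[Boundaries detect lifting]
\label{prop:test}
Let $n\geq1$. If \eqref{eq:boundary-lifting} holds for every
$n$-stratified space $Y$ over $B$, then $p$ is $n$-lifting.
\end{proposition}

\begin{proof}
Given $c\in\Ch_n(B)$, let $Y$ be the disjoint union of the sets
\[
  Y_k=\Ch_k(B)\quad(0\leq k<n),
  \qquad
  Y_n=\{c\}.
\]
Declare $U\subseteq Y$ to be open if $U\cap Y_k\in\ua$ whenever
$(b,\ua)\in U\cap Y_{k+1}$. This defines a topology, the $Y_k$ form an
$n$-stratification, and $\ell\colon Y\to B$ is continuous by the
definition of a chain. Every neighbourhood of a point of $Y_{k+1}$
meets $Y_k$. Hence $\partial_kY=Y_k$ for all $k$, and
$\partial_nY=\{c\}$.

We show by induction on $k$ that
\[
  (t,e)\in\partial_kE_Y\quad\Longrightarrow\quad e\in L_p(t).
\]
This is clear for $k=0$. Let $t=(b,\ua)\in Y_{k+1}$ and
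$e\in p^{-1}(b)\setminus L_p(t)$. By Lemma~\ref{lem:lifts}, there is an
open $V\ni e$ with $\Lambda_k(V)\notin\ua$. The set
\[
  U=\{t\}\cup\bigl(Y_k\setminus\Lambda_k(V)\bigr)
    \cup\bigcup_{i<k}Y_i
\]
is then open. By the induction hypothesis, the neighbourhood
$U\times_BV$ of $(t,e)$ does not meet $\partial_kE_Y$. Hence
$(t,e)\notin\partial_{k+1}E_Y$, as required.

By \eqref{eq:boundary-lifting}, $\partial_nE_Y$ contains a point
$(c,e)$. Then $e\in L_p(c)$, so $c$ lifts.
\end{proof}

\subsection{The characterization theorems}

We can now prove Theorem~A, with one further equivalent condition.

\begin{theorem}[Descent and lifting]
\label{thm:main}
Let $p\colon E\to B$ be a map of spaces, let $n\geq1$, and let $A$ be a
nonzero abelian group. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
  \item $p$ is $n$-lifting;
  \item $p$ is of universal effective $(n-2)$-descent;
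  \item $p$ is of universal $(n-1)$-descent;
  \item $H^i(Y,F)\to H^i(E_Y^{[\bullet]},F)$ is bijective for every
  $Y\to B$, every abelian sheaf $F$ on $Y$, and every $i<n$;
  \item $H^i(Y,A)\to H^i(E_Y^{[\bullet]},A)$ is bijective for every
  $Y\to B$ and every $i<n$;
  \item for every $n$-stratified space $Y$ over $B$ with
  $\partial_nY\neq\varnothing$, we have $\partial_nE_Y\neq\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sufficiency} shows that (i) implies (ii). Condition
(ii) makes $p$ surjective, since the map from the empty space to a
point is not of $(-1)$-descent. It therefore implies (iii) by
Lemma~\ref{lem:slices}(b). Lemma~\ref{lem:range}(a) shows that (iii)
implies (iv), of which (v) is a special case. Finally,
Proposition~\ref{prop:obstruction} leads from (v) to (vi), and
Proposition~\ref{prop:test} from (vi) to (i).
\end{proof}

\begin{theorem}[Universal cohomological descent]
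\label{thm:cohomological}
For a map of spaces $p\colon E\to B$, the following conditions are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
  \item $p$ is of universal cohomological descent;
  \item $p$ is $n$-lifting for every finite $n$;
  \item $p$ is of universal effective $m$-descent for every $m$.
\end{enumerate}
When they hold, $a^*$ identifies $D^+(B)$ with the full subcategory of
$D^+(E^{[\bullet]})$ on the complexes whose cohomology sheaves are
cartesian.
\end{theorem}

\begin{proof}
Condition (i) implies condition (iv) of Theorem~\ref{thm:main} for
every $n$, by taking derived global sections. The converse is
Lemma~\ref{lem:range}(b). The equivalences now follow from
Theorem~\ref{thm:main}.

By effective $0$-descent, every cartesian abelian sheaf has the form
$a^*F$. By (i), the unit of $a^*\dashv\Rd a_*$ is invertible on
sheaves, and hence the counit is invertible on cartesian sheaves. The
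hypercohomology spectral sequence extends these two statements to
complexes that are bounded below and, for the counit, have cartesian
cohomology sheaves.
\end{proof}

Inverse images commute with truncation. Passing to the limit over $m$
in (iii) therefore gives effective descent for the Postnikov
completions $\lim_m\Sh_m(-)$. For proper surjections of locally compact
Hausdorff spaces, this is proved in \cite{Haine}.

\section{Triquotient maps and the lifting hierarchy}
\label{sec:triquotient}

We apply the characterization to familiar classes of maps, and then
show that each level imposes a new condition.

\subsection{Open, proper and triquotient maps}

A map $p\colon E\to B$ is \emph{triquotient} \cite{Michael} if there is
a monotone assignment $V\mapsto V^\sharp$, from open subsets of $E$ to
open subsets of $B$, with the following properties:
$V^\sharp\subseteq p(V)$; $E^\sharp=B$; and, if $b\in V^\sharp$, every
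family of open sets covering $V\cap p^{-1}(b)$ has a finite subfamily
whose union $V'$ satisfies $b\in(V')^\sharp$.

For an open surjection, one may take $V^\sharp=p(V)$. For a closed
surjection with compact fibres, one may take
$V^\sharp=B\setminus p(E\setminus V)$.

\begin{corollary}[Descent along triquotient maps]
\label{cor:triquotient}
Every triquotient map is of universal cohomological descent and of
universal effective $m$-descent for every $m$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:covers} and induction on $n$ give
\begin{equation}
  V^\sharp\subseteq p^{(n)}(V)
  \label{eq:sharp}
\end{equation}
for every open $V$ and every $n$. Taking $V=E$ shows that $p$ is
$n$-lifting for every $n$, as is known from \cite{CH}. Apply
Theorem~\ref{thm:cohomological}.
\end{proof}

For example, let $H$ be any subgroup of any topological group $G$. The
map $G\to G/H$ is an open surjection, with \v Cech nerve
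$G\times H^\bullet$. Hence stacks on $G/H$ are the same as
$H$-equivariant stacks on $G$, and
$H^*(G/H,F)\cong H^*(G\times H^\bullet,F)$ for every abelian sheaf $F$.
No local section is needed.

The cohomology of a compact Hausdorff space can be computed from a
resolution by profinite sets; see Dyckhoff \cite{Dyckhoff} and
\cite[Theorem~3.2]{Scholze}. Descent along open surjections gives a
counterpart that applies, in particular, to all metric spaces.

\begin{corollary}[Zero-dimensional resolutions]
\label{cor:resolution}
Let $B$ be a first-countable $T_0$-space. There are a subspace $E$ of a
countable power of a discrete space and an open surjection $E\to B$
such that, for every abelian sheaf $F$ on $B$, the complex
\[
  \Gamma(E,F)\longrightarrow\Gamma(E^{[2]},F)\longrightarrow
  \Gamma(E^{[3]},F)\longrightarrow\cdots
\]
has cohomology $H^*(B,F)$.
\end{corollary}

\begin{proof}
We use Ponomarev's construction \cite{Ponomarev}. Give the set
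$\mathcal O$ of open subsets of $B$ the discrete topology. Let
$E\subseteq\mathcal O^{\mathbb N}$ consist of the sequences that form a
neighbourhood base at some point, and send each sequence to that point.
The cylinder in $E$ with initial terms $U_0,\ldots,U_k$ has image
$U_0\cap\cdots\cap U_k$. The map is therefore a continuous open
surjection.

Each $E^{[r]}$ is a subspace of $(\mathcal O^r)^{\mathbb N}$. Given an
open cover of it, the maximal cylinders in $E^{[r]}$ that are contained
in some member of the cover form a partition into open sets. Hence
$\Gamma(E^{[r]},-)$ is exact on abelian sheaves. The assertion now
follows from Corollary~\ref{cor:triquotient}.
\end{proof}

\subsection{The levels are distinct}

\begin{example}[Lifting up to a prescribed length]
\label{ex:flag}
Let $n\geq1$. Stratify $X=\RR^n$ by the standard flag, so that
$X_k=\RR^{n-k}\setminus\RR^{n-k-1}$ for $k<n$ and $X_n=\{0\}$. Put
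\[
  q_n\colon W_n=\coprod_{k=0}^n(X\setminus X_k)\longrightarrow\RR^n.
\]
We have $\partial_nX=\{0\}$. Each summand of $W_n$ has an empty
stratum, so $\partial_nW_n=\varnothing$. By Theorem~\ref{thm:main},
$q_n$ is not $n$-lifting.

On the other hand, every $i$-chain of $X$ lifts to some subspace $X_S$
with $|S|\leq i+1$. This is clear for $i=0$. Given an $(i+1)$-chain
$(x,\ua)$, there are only finitely many $S$, so $\ua$-almost all
$i$-chains lift to the same $X_S$ with $|S|\leq i+1$. By
Lemma~\ref{lem:lifts}, $(x,\ua)$ lifts after the index of the stratum
of $x$ has been added to $S$. For $i=n-1$, the set $S$ omits some $k$.
Thus $q_n$ is $(n-1)$-lifting.
\end{example}

The last example completes the proof of Theorem~C.

\begin{example}[Cohomological descent does not imply triquotient]
\label{ex:not-triquotient}
Let
\[
  B=\{\infty\}\cup\coprod_{n\geq1}\RR^n,
  \qquad
  W=\{\infty\}\cup\coprod_{n\geq1}W_n.
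\]
In both spaces the summands are open subspaces, and the neighbourhoods
of $\infty$ are the sets containing $\infty$ and all but finitely many
summands. The maps $q_n$ define a map $W\to B$. Together with the
inclusion, it gives
\[
  p\colon E=W\amalg(B\setminus\{\infty\})\longrightarrow B.
\]

We claim that $\infty\in p^{(i)}(V)$ for every $i$ and every open
$V\ni\infty$. This is clear for $i=0$; assume it for $i$. Such a $V$
contains $W_n$ for all large $n$, and $q_n$ is $i$-lifting for $n>i$.
Hence $p^{(i)}(V)$ is a neighbourhood of $\infty$. The fibre over
$\infty$ is a single point, so Proposition~\ref{prop:covers} gives the
claim for $i+1$. Over the open set $B\setminus\{\infty\}$, the map $p$
has a section. Thus $p^{(i)}(E)=B$ for all $i$, and $p$ is of universal
cohomological descent.

Suppose that $p$ were triquotient. The open set $W$ covers the fibre
over $\infty$, so $\infty\in W^\sharp$. Since $W^\sharp$ is open, it
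contains $\RR^n$ for all large $n$. By \eqref{eq:sharp},
$\RR^n\subseteq p^{(n)}(W)$ for these $n$. This says that $q_n$ is
$n$-lifting, contrary to Example~\ref{ex:flag}.
\end{example}

\section{\'Etale descent and the B\'enabou--Roubaud theorem}
\label{sec:BR}

In the terminology of \cite{JT}, the maps of effective $0$-descent are
the \emph{effective \'etale-descent} maps. Janelidze and Tholen showed
that every effective descent morphism of $\Top$ is such a map
\cite{JT}, and Janelidze and Sobral characterized them for finite
spaces \cite{JS2}. The case $n=2$ of our theorem determines those that
are stable under pullback, for arbitrary spaces.

\begin{corollary}[Stable \'etale descent]
\label{cor:etale}
For a map of spaces $p\colon E\to B$, the following conditions are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
  \item $p$ is an effective descent morphism of $\Top$;
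  \item every pullback of $p$ is an effective \'etale-descent map;
  \item $H^i(Y,\mathbb Z/2)\to H^i(E_Y^{[\bullet]},\mathbb Z/2)$ is
  bijective for every $Y\to B$ and for $i=0,1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{RT,CH}, condition (i) holds exactly when $p$ is $2$-lifting.
Apply Theorem~\ref{thm:main}.
\end{proof}

Finally, the inverse image $p^*\colon\Sh_m(B)\to\Sh_m(E)$ has two
factorizations: one through descent data, and one through coalgebras
for the comonad $p^*p_*$. The co-dual B\'enabou--Roubaud theorem
identifies such factorizations under a Beck--Chevalley condition; see
\cite[Section~7]{Nunes}, and \cite[\S4.7.5]{HA} for
$\infty$-categories. For sheaves on spaces, we can replace that
sufficient condition by a necessary and sufficient one.

\begin{corollary}[B\'enabou--Roubaud for sheaves on spaces]
\label{cor:BR}
Let $p\colon E\to B$ be surjective and let $m\geq-1$. The descent and
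co-Eilenberg--Moore factorizations of
$p_Y^*\colon\Sh_m(Y)\to\Sh_m(E_Y)$ are equivalent for every $Y\to B$ if
and only if $p$ is $(m+2)$-lifting.
\end{corollary}

\begin{proof}
The functor $p_Y^*$ has a right adjoint. It is conservative by
\ref{S:stalks}, and it preserves totalizations by \ref{S:tot}. It is
therefore comonadic, by the dual of \cite[Theorem~4.7.3.5]{HA}. The two
factorizations are thus equivalent exactly when $p_Y$ is of effective
$m$-descent. Apply Theorem~\ref{thm:main} with $n=m+2$.
\end{proof}

\end{document}
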